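\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Existence and uniqueness for a DSM equation]{Existence and uniqueness of solutions to a\\ diffusive shallow medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cauchy-Dirichlet problem for the shallow medium equation is well posed over a rough topography whenever the exponent $\alpha$ of the thickness is at least one. The domain is any bounded open set, and the source may change sign. Existence holds for all $\alpha>0$. For every $\alpha<1$ uniqueness can fail, even with zero data and a Lipschitz topography. For nonnegative sources we give conditions on the topography and the boundary which restore it.
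\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about existence, uniqueness and stability of solutions $u\ge z$ of the diffusive shallow medium (DSM) equation
\begin{equation}\label{DSM}
\partial_t u-\nabla\cdot\big((u-z)^\alpha|\nabla u|^{p-2}\nabla u\big)=f\quad\text{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
with $u=z$ on the lateral boundary and $u-z=\Psi$ at time zero. Throughout, $\Omega\subset\R^n$, $n\ge2$, is open and bounded, and
\[
p>1,\qquad \alpha>0,\qquad \beta:=1+\frac{\alpha}{p-1}.
\]
The equation describes a thin layer with surface $u$ flowing over a bed $z=z(x)$. The values $p=4$, $\alpha=5$ give the shallow ice approximation \cite{JoBu}. The values $p=\frac32$, $\alpha\in\{\frac32,\frac53\}$ give the diffusive wave approximation of overland flow \cite{AlSaDa}. The source $f$ is negative where ice melts or water infiltrates the ground.

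Singer and Vestberg \cite{SiVe,SiVe2} introduced a notion of weak solution for \eqref{DSM} and studied local regularity. Our starting point is the theorem of B\"ogelein, Dietrich and Vestberg \cite{BDV}, by which a weak solution exists if
\begin{equation}\label{BDV}
0\le f\in L^{\sigma p'}(\Omega_T),\qquad z\in W^{1,\sigma\beta p}(\Omega),\qquad 0\le\Psi\in L^\infty(\Omega)
\end{equation}
for some $\sigma>\frac{n+p}{p}$, where $p'=\frac p{p-1}$. Uniqueness is not considered there.

A source of variable sign turns \eqref{DSM} into an obstacle problem. For a flat bed this problem was studied in \cite{CDDSV,PiTe,Pi}. For a general bed, Jouvet and Bueler \cite{JoBu} constructed steady states, and Bueler \cite{Bu} observed that these need not be unique. Liu \cite{Liu} recently obtained an $L^1$ comparison principle for doubly nonlinear obstacle problems whose flux depends only on the gradient. Without an obstacle, the basic uniqueness theorems for doubly nonlinear equations are due to Otto \cite{Ot} and to Carrillo and Wittbold \cite{CaWi}. Later developments include \cite{BoSt,Ve,AnPa}. See also \cite{Ig} for the porous medium equation with drift, and \cite{DFG} for $x$-dependent fluxes that are coercive and locally Lipschitz in the solution. The flux in \eqref{DSM}, once written in a coercive form, is merely measurable in $x$ and merely H\"older continuous in the solution. We know of no earlier uniqueness theorem that covers it for general $p$, $\alpha$ and $z$.

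We improve the result of \cite{BDV} in three ways.
\begin{enumerate}
\item Existence holds with $\sigma=1$, with $\Psi\in L^{\beta+1}(\Omega)$, and without a sign condition on $f$. For bounded data, $z\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ is enough.
\item For $\alpha\ge1$, which includes all the models above, the solution is unique and satisfies an $L^1$ contraction principle. No further hypothesis is needed.
\item The threshold $\alpha=1$ is sharp. For each $\alpha<1$ and $p>1$ there are $\Omega$ and data satisfying \eqref{BDV} with uncountably many solutions. For $f\ge0$, uniqueness returns if $z$ is somewhat more regular and $\partial\Omega$ has upper Minkowski dimension below $n-1+\alpha$. This number cannot be increased.
\end{enumerate}

\section{Setting and main results}

Write $\ba(X):=|X|^{p-2}X$. As in \cite{SiVe,BDV}, the unknown will be the thickness $v:=u-z$, and the flux is written as $A(v,\nabla v^\beta)$ with
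\[
A(v,X):=\beta^{1-p}\,\ba\big(X+\beta v^{\beta-1}\nabla z\big).
\]
A sink cannot remove material from dry ground. The problem therefore contains a multiplier $\lambda$, which acts only where $v=0$:
\begin{equation}\label{CD}
\left\{\begin{array}{ll}
\partial_t v-\nabla\cdot A(v,\nabla v^\beta)=f+\lambda&\text{in }\Omega_T,\\[3pt]
v\ge0,\quad\lambda\ge0,\quad\lambda v=0&\text{in }\Omega_T,\\[3pt]
v=0&\text{on }\partial\Omega\times(0,T),\\[3pt]
v(\cdot,0)=\Psi&\text{in }\Omega.
\end{array}\right.
\end{equation}
The example $z=0$, $\Psi=0$, $f=-1$ shows that $\lambda$ cannot be omitted.

\begin{defin}\label{def:sol}
Let $z\in W^{1,p}(\Omega)$, $f\in L^1(\Omega_T)$ and $0\le\Psi\in L^1(\Omega)$. A nonnegative $v\in C([0,T];L^1(\Omega))$ is a weak solution of \eqref{CD} if
\[
v(0)=\Psi,\qquad v^\beta\in L^p(0,T;W^{1,p}_0(\Omega)),\qquad v^{\beta-1}|\nabla z|\in L^p(\Omega_T),
\]
and if there is $0\le\lambda\in L^1(\Omega_T)$ with $\lambda v=0$ a.e.\ such that
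\[
\iint_{\Omega_T}\big[A(v,\nabla v^\beta)\cdot\nabla\varphi-v\,\partial_t\varphi\big]\dd x\dd t=\iint_{\Omega_T}(f+\lambda)\varphi\dd x\dd t\qquad\text{for all }\varphi\in C_0^\infty(\Omega_T).
\]
\end{defin}

If $z\in W^{1,\beta p}(\Omega)$, the condition on $v^{\beta-1}|\nabla z|$ follows from H\"older's inequality. Hence the solutions of \cite{BDV} are exactly those weak solutions which have $\lambda=0$ and lie in $C([0,T];L^{\beta+1}(\Omega))$.

For existence we assume that $f\in L^{p'}(\Omega_T)$, $\Psi\ge0$, and one of the conditions
\begin{gather}
z\in W^{1,\beta p}(\Omega),\qquad\Psi\in L^{\beta+1}(\Omega),\label{HA}\\
z\in W^{1,p}(\Omega)\cap L^\infty(\Omega),\qquad\Psi\in L^\infty(\Omega),\qquad f_+\in L^\infty(\Omega_T).\label{HB}
\end{gather}
Put $d(x):=\dist(x,\partial\Omega)$ and $\Sigma_r:=\{x\in\Omega:d(x)<r\}$. The following hypothesis is used only for uniqueness when $\alpha<1$:
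\begin{equation}\label{HR}
|\nabla z|\in L^\infty(\Omega),\qquad\nabla\cdot\ba(\nabla z)\text{ is a Radon measure in }\Omega,\qquad\lim_{r\downarrow0}\frac{|\Sigma_r|}{r^{1-\alpha}}=0 .
\end{equation}
The measure is signed and need only be locally finite. For instance, \eqref{HR} holds on a Lipschitz domain if $z$ is continuous and piecewise affine, or if $p\ge2$ and $z\in C^2(\Omega)$ has bounded gradient.

\begin{theo}\label{thm:main}
Let $p>1$, $\alpha>0$, $f\in L^{p'}(\Omega_T)$ and $\Psi\ge0$, and assume \eqref{HA} or \eqref{HB}.
\begin{enumerate}
\item[(i)] Problem \eqref{CD} has a weak solution $v\in C([0,T];L^{\beta+1}(\Omega))$ with $0\le\lambda\le f_-\one_{\{v=0\}}$. In particular, $\lambda=0$ if $f\ge0$. Under \eqref{HB}, $v$ is bounded.
\item[(ii)] If $\alpha\ge1$, there is no other weak solution.
\item[(iii)] If $\alpha<1$, $f\ge0$ and \eqref{HR} holds, there is no other weak solution.
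\end{enumerate}
\end{theo}

Parts (ii) and (iii) are special cases of a contraction principle.

\begin{theo}\label{thm:contr}
Let $v_1,v_2$ be weak solutions in the sense of Definition~\ref{def:sol}, with the same $z\in W^{1,p}(\Omega)$ and with data $(f_1,\Psi_1)$, $(f_2,\Psi_2)$. Assume either that $\alpha\ge1$, or that $\alpha<1$, $f_2\ge0$ and \eqref{HR} holds. Then for every $\tau\in[0,T]$,
\[
\int_\Omega(v_1-v_2)_+(\tau)\dd x\le\int_\Omega(\Psi_1-\Psi_2)_+\dd x+\iint_{\Omega_\tau}(f_1-f_2)_+\dd x\dd t .
\]
\end{theo}

Neither the bound $\alpha\ge1$ nor the exponent $1-\alpha$ in \eqref{HR} can be lowered.

\begin{theo}\label{thm:example}
Let $n\ge2$, $p>1$, $0<\alpha<1$ and $0<\kappa<1-\alpha$. There is a bounded domain $\Omega\subset\R^n$ with $|\Sigma_r|\le cr^\kappa$ for all $r>0$ such that problem \eqref{CD} with
\[
z=-d,\qquad f=0,\qquad\Psi=0
\]
has uncountably many bounded weak solutions with $\lambda=0$. These data satisfy \eqref{BDV} and the first two conditions in \eqref{HR}.
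\end{theo}

Three questions remain open for $\alpha<1$: uniqueness for sources of variable sign, the borderline case $|\Sigma_r|\approx r^{1-\alpha}$, and whether the second condition in \eqref{HR} is needed.

We outline the proofs. Theorem~\ref{thm:contr} rests on Otto's doubling of the time variable \cite{Ot}. The topography produces an error term on the set where the two solutions are close. If $\alpha\ge\max\{1,p-1\}$, dominated convergence removes this term, much as in \cite{Ot,CaWi}. To reach $\alpha=1$ for all $p$, we use that the energy on $\{v^\beta<L\}$ is $O(L)$ as $L\downarrow0$. This is a version, for small levels, of the truncation estimate from the $L^1$ theory \cite{BoGa}.

For $\alpha<1$ we follow the general plan of \cite{Ca,AnIg}, proving an interior inequality first and then extending it to the boundary. The space variables are not doubled. In the interior we exploit that $\max\{v,\eps\}$ is a subsolution up to an error of order $\eps^\alpha$. Near the boundary we couple the width of a cut-off to the width of the approximate sign function, and we let the latter depend on the size of the solutions. A width depending on $x$ appears in \cite{AnPa}.

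For existence we truncate the coefficients as in \cite{BDV}, except that the coefficient of $\nabla z$ is allowed to vanish at $v=0$. The approximations are then nonnegative, and neither a positive lower bound nor an upper bound is needed to pass to the limit. The same scheme, run with small positive boundary values, yields Theorem~\ref{thm:example}: a fractal ridge keeps feeding the domain at a fixed rate as the boundary values tend to zero.

\section{Preliminaries}

\subsection{Notation}
We write $s_\pm:=\max\{\pm s,0\}$ and, for $\delta>0$,
\[
H_\delta(s):=\min\{1,s_+/\delta\},\qquad\Phi(s):=\frac{s_+^{\beta+1}}{\beta(\beta+1)},\qquad q:=\min\{p,2\},\qquad\theta:=1-\frac1\beta .
\]
Note that
\begin{equation}\label{exponents}
(\beta-1)(p-1)=\alpha,\qquad\theta p-1=\frac{\alpha-1}{\beta}.
\end{equation}
With a weak solution $v$ we associate
\begin{equation}\label{notation}
w:=\Phi'(v)=\tfrac1\beta v^\beta,\qquad\xi:=\nabla w+v^{\beta-1}\nabla z,\qquad F:=\ba(\xi),\qquad g:=f+\lambda .
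\end{equation}
Then $v^{\beta-1}=(\beta w)^\theta$, $F=A(v,\nabla v^\beta)\in L^{p'}$ and $\partial_tv-\nabla\cdot F=g$. The letter $c$ stands for positive constants, not necessarily the same at each occurrence. We often omit the differentials in integrals with respect to Lebesgue measure.

\subsection{Elementary inequalities}
Since $w_2^\theta\ge w_2w_1^{\theta-1}$ for $0\le w_2<w_1$, we have
\begin{equation}\label{concave}
w_1^\theta-w_2^\theta\le(w_1-w_2)\,w_1^{\theta-1}.
\end{equation}

\begin{lem}\label{lem:alg}
There is $c=c(p)$ such that for all $X,Y,Z\in\R^n$ and $h\ge0$,
\begin{enumerate}
\item[(i)] $\ba(X+Z)\cdot X\ge\frac1c(|X|+|X+Z|)^p-c|Z|^p$,
\item[(ii)] $h|\ba(X)-\ba(Y)|-(\ba(X)-\ba(Y))\cdot(X-Y)\le c\,(|X|+|Y|)^{p-q}h^q$.
\end{enumerate}
\end{lem}

\begin{proof}
Young's inequality gives $\ba(X+Z)\cdot X\ge\frac1p(|X+Z|^p-|Z|^p)$, which implies (i). For (ii) let $N:=|X|+|Y|>0$ and recall the standard bounds
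\[
(\ba(X)-\ba(Y))\cdot(X-Y)\ge c_o^{-1}N^{p-2}|X-Y|^2,\qquad|\ba(X)-\ba(Y)|\le c_oN^{p-2}|X-Y| .
\]
If $|X-Y|\ge c_o^2h$, the left side of (ii) is nonpositive. Otherwise we use $N^{p-2}|X-Y|\le N^{p-q}|X-Y|^{q-1}\le cN^{p-q}h^{q-1}$.
\end{proof}

\subsection{Auxiliary tools}
We quote two classical results. The first is the existence theorem for monotone operators \cite[Chapter~2, \S1]{Li}, in the space $W^{1,p}_0(\Omega)\cap L^2(\Omega)$.

\begin{lem}\label{lem:Lions}
Let $\mathcal A(x,t,X)$ be a Carath\'eodory vector field which is monotone in $X$. Suppose that $|\mathcal A|^{p'}\le c|X|^p+h$ and $\mathcal A\cdot X\ge\frac1c|X|^p-h$ for some $h\in L^1(\Omega_T)$. For $g\in L^{p'}(\Omega_T)$ and $y_o\in L^2(\Omega)$ there is exactly one $y\in C([0,T];L^2(\Omega))\cap L^p(0,T;W^{1,p}_0(\Omega))$ with $\partial_ty-\nabla\cdot\mathcal A(x,t,\nabla y)=g$ and $y(0)=y_o$.
\end{lem}

The second is \cite[Corollary~4]{Si}, applied to the spaces $W^{1,p}_0(\Omega)\subset L^p(\Omega)\subset(W^{1,m}_0(\Omega))'$ with $m>\max\{n,p\}$.

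\begin{lem}\label{lem:Simon}
Let $(y_k)$ be bounded in $L^p(0,T;W^{1,p}_0(\Omega))$, and let $\partial_ty_k=\nabla\cdot F_k+g_k$ with $(F_k)$ bounded in $L^{p'}$ and $(g_k)$ bounded in $L^1$. Then $(y_k)$ is relatively compact in $L^p(\Omega_T)$.
\end{lem}

All our test functions are justified by the following form of the chain rule of \cite{AlLu,Ot,CaWi}.

\begin{lem}\label{lem:chain}
Let $v,g\in L^1(\Omega_T)$ and $F\in L^{p'}(\Omega_T;\R^n)$ satisfy $\partial_tv-\nabla\cdot F=g$ in distributions. Let $\Theta\colon\Omega\times\R\to\R$ be a bounded Carath\'eodory function, nondecreasing in its second variable, such that $\varphi:=\Theta(\cdot,v)\in L^p(0,T;W^{1,p}_0(\Omega))$. Then $B(x,s):=\int_0^s\Theta(x,\sigma)\dd\sigma$ satisfies
\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dt}\int_\Omega B(x,v)\dd x=\int_\Omega\big[g\varphi-F\cdot\nabla\varphi\big]\dd x\qquad\text{in }\mathcal D'(0,T).
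\end{equation}
The function $\Theta$ may be unbounded if $g\in L^{p'}(\Omega_T)$ and $\int_0^v|\Theta(\cdot,\sigma)|\dd\sigma\in L^1(\Omega_T)$.
\end{lem}

\begin{proof}
If $s,t$ are Lebesgue points of $v\colon(0,T)\to L^1(\Omega)$, then
\begin{equation}\label{slice}
\int_\Omega(v(t)-v(s))\eta=\int_s^t\!\!\int_\Omega\big[g\eta-F\cdot\nabla\eta\big]
\end{equation}
for all $\eta\in C^\infty_0(\Omega)$. By approximation this holds for all $\eta\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$. Take $s=t-h$ and $\eta=\varphi(t)$, and write $[g]_h(t):=\frac1h\int_{t-h}^tg$. Since $B(x,\cdot)$ is convex,
\[
\int_\Omega\big[B(x,v(t))-B(x,v(t-h))\big]\le h\int_\Omega\big([g]_h\varphi-[F]_h\cdot\nabla\varphi\big)(t)
\]
for a.e.\ $t$ with $t,t-h\in(0,T)$. Multiply by $0\le\zeta\in C_0^\infty(0,T)$, integrate, and divide by $h$. The limits $h\downarrow0$ and $h\uparrow0$ give the two inequalities contained in \eqref{chain}. For the last assertion, truncate $\Theta$ at $\pm N$ and let $N\to\infty$ by dominated convergence.
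\end{proof}

We refer to \eqref{chain} as \emph{testing with $\varphi$}. Any integrable function of $x$ may be added to $B$. When $t\mapsto\int_\Omega B(x,v(t))$ is continuous on $[0,T]$, we may integrate \eqref{chain} over any interval $[0,\tau]$.

\subsection{Time continuity}
A statement of the following type is proved in \cite[Section~3]{BDV}. We include a short argument, because we need it before the flux has been identified.

\begin{lem}\label{lem:cont}
Let $0\le v\in L^{\beta+1}(\Omega_T)$ with $w:=\Phi'(v)\in L^p(0,T;W^{1,p}_0(\Omega))$. If $\partial_tv-\nabla\cdot F=g$ with $F,g\in L^{p'}$, then $v$ has a representative in $C([0,T];L^{\beta+1}(\Omega))$.
\end{lem}

\begin{proof}
Test with $w$ and subtract \eqref{slice} with $\eta=w(s)$, which is admissible by truncation. For $a,b\ge0$ we have $\Phi(a)-\Phi(b)-\Phi'(b)(a-b)\ge\Phi(|a-b|)$. Hence, for all $s,t$ outside a null set,
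\[
\int_\Omega\Phi(|v(t)-v(s)|)\le\int_s^t\!\!\int_\Omega\big[g\,(w-w(s))-F\cdot\nabla(w-w(s))\big].
\]
In any interval $I\subset(0,T)$ we can choose such an $s$ with $|I|\,\|w(s)\|^p_{W^{1,p}}\le\int_I\|w\|^p_{W^{1,p}}$. For $t\in I$ the right side is then at most $c\|w\|_{L^p(I;W^{1,p}(\Omega))}$, and this tends to zero uniformly as $|I|\to0$. So $v$ is uniformly continuous with values in $L^{\beta+1}(\Omega)$ outside a null set of times.
\end{proof}

\section{Comparison results}

In this section we prove Theorem~\ref{thm:contr}. Its hypotheses are assumed throughout, and constants may depend on the solutions.

\subsection{The energy at small levels}
For $L>0$ set $U_L:=\Omega$ if $\alpha\ge1$, and $U_L:=\Sigma_r$ with $r=L^{1/\beta}$ if $\alpha<1$.

\begin{lem}\label{lem:level}
Let $v$ be a weak solution and let $\gamma>1$. There is $c$ such that, in the notation \eqref{notation},
\[
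\int_0^T\!\!\int_{U_L}\frac{(|\nabla w|+|\xi|)^p}{(L+w)^\gamma}\le c\,L^{1-\gamma}\qquad\text{for all }L>0 .
\]
\end{lem}

\begin{proof}
We have $(L+w)^{-\gamma}\le\gamma\int_L^\infty M^{-\gamma-1}\one_{\{w<M\}}\dd M$, and $U_L\subset U_M$ for $L\le M$. It is therefore enough to prove
\begin{equation}\label{level}
\int_0^T\!\!\int_{U_L}\one_{\{w<L\}}(|\nabla w|+|\xi|)^p\le cL .
\end{equation}
This is clear for $L\ge1$, so let $L<1$.

If $\alpha\ge1$, testing with $\min\{w,L\}$ gives
\[
\iint_{\{w<L\}}F\cdot\nabla w\le L\big(\|\Psi\|_{L^1}+\|g\|_{L^1}\big).
\]
By Lemma~\ref{lem:alg}\,(i), the left side of \eqref{level} is at most $cL+cL^{\theta p}\|\nabla z\|_{L^p}^p$. This suffices, since $\theta p\ge1$ by \eqref{exponents}.

If $\alpha<1$, let $r=L^{1/\beta}$ and $\chi:=\min\{1,(2-d/r)_+\}$. We test with
\[
L-(L-w)_+\chi^p=\chi^p\min\{w,L\}+L(1-\chi^p),
\]
which has values in $[0,L]$ and zero boundary values. The result is
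\[
\iint_{\{w<L\}}\chi^pF\cdot\nabla w\le cL+pL\iint_{\{w<L\}}\chi^{p-1}|\xi|^{p-1}|\nabla\chi| .
\]
Lemma~\ref{lem:alg}\,(i) and Young's inequality bound the left side of \eqref{level} by
\[
cL+c\,|\Sigma_{2r}|\big(L^{\theta p}+L^pr^{-p}\big)=cL\big(1+2r^{\alpha-1}|\Sigma_{2r}|\big).
\]
By \eqref{HR} this is at most $cL$.
\end{proof}

\subsection{Doubling the time variable}
Let $\Q:=\Omega\times(0,T)^2$. We regard $v_1$, $f_1$ and the associated quantities \eqref{notation} as functions of $(x,t)$, and those with index $2$ as functions of $(x,s)$. Fix $0\le\rho\in C_0^\infty((0,T)^2)$ and put
\[
D:=|\nabla w_1|+|\xi_1|+|\nabla w_2|+|\xi_2|,\qquad R:=(v_1-v_2)_+(\partial_t\rho+\partial_s\rho)+\rho\,(f_1-f_2)_+ .
\]
Our aim is the inequality
\begin{equation}\label{goal}
\int_\Q R\ge0 .
\end{equation}

\begin{lem}\label{lem:double}
Let $P\colon[0,\infty)\to[0,\infty)$ be increasing and Lipschitz with $P(0)=0$. Let $\eta\ge0$ be Lipschitz on $\overline\Omega$, and let $\varphi:=H_\delta(P(w_1)-P(w_2))$. Then
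\begin{equation}\label{double}
\int_\Q\rho\,(F_1-F_2)\cdot\nabla(\eta\varphi)\le\int_\Q\eta\big[B_1\partial_t\rho+B_2\partial_s\rho+\rho\,(f_1-f_2)_+\big],
\end{equation}
where the functions
\[
B_1:=\int_{v_2}^{v_1}H_\delta\big(P(\Phi'(\sigma))-P(w_2)\big)\dd\sigma,\qquad B_2:=\int_{v_2}^{v_1}H_\delta\big(P(w_1)-P(\Phi'(\sigma))\big)\dd\sigma
\]
lie between $0$ and $(v_1-v_2)_+$.
\end{lem}

\begin{proof}
For a.e.\ fixed $s$, test the equation for $v_1$ with $\eta\varphi$. For a.e.\ fixed $t$, test the equation for $v_2$ with $-\eta\varphi$. Lemma~\ref{lem:chain} applies in both cases, with primitives $\eta B_1$ and $\eta B_2$. Pair the two identities with $\rho$, integrate in the remaining time variable, and add. Since $\varphi=0$ where $v_1=0$, and since $\lambda_2\ge0$, we have $(g_1-g_2)\varphi\le(f_1-f_2)_+$.
\end{proof}

\subsection{The case \texorpdfstring{$\alpha\ge1$}{alpha at least 1}}

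\begin{lem}\label{lem:large}
If $\alpha\ge1$, then \eqref{goal} holds.
\end{lem}

\begin{proof}
Use \eqref{double} with $P(w)=w$, $\eta=1$ and $\delta<1$. As $\delta\downarrow0$ the right side tends to $\int_\Q R$. Let
\[
E_\delta:=\{0<w_1-w_2<\delta\}\subset\Q,\qquad m:=\delta+w_1 .
\]
The gradient of $\varphi$ vanishes a.e.\ outside $E_\delta$. On $E_\delta$ we have
\[
\delta\nabla\varphi=\xi_1-\xi_2-(v_1^{\beta-1}-v_2^{\beta-1})\nabla z,
\]
and \eqref{concave} gives $0\le v_1^{\beta-1}-v_2^{\beta-1}\le c\min\{\delta,w_1\}w_1^{\theta-1}\le c\,\delta m^{\theta-1}$. By Lemma~\ref{lem:alg}\,(ii) and H\"older's inequality,
\begin{align*}
-\int_\Q\rho\,(F_1-F_2)\cdot\nabla\varphi&\le c\int_{E_\delta}\frac{\delta^{q-1}}{m^q}D^{p-q}\big(m^\theta|\nabla z|\big)^q\\
&\le c\bigg[\int_{E_\delta}\frac{\delta^{q-1}}{m^q}D^p\bigg]^{1-\frac qp}\bigg[\int_{E_\delta}m^{\theta p-1}|\nabla z|^p\bigg]^{\frac qp},
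\end{align*}
where we used $\delta\le m$ in the last factor. On $E_\delta$ we also have $m\ge\delta+w_2$. Lemma~\ref{lem:level} with $L=\delta$ and $\gamma=q$ therefore bounds the first factor independently of $\delta$.

Since $\theta p\ge1$, the last integrand is at most $(1+w_1)^{\theta p}|\nabla z|^p$, which is integrable by Definition~\ref{def:sol}. As $\one_{E_\delta}\to0$ pointwise, the last factor tends to zero. Thus the left side of \eqref{double} has nonnegative lower limit.
\end{proof}

\subsection{The case \texorpdfstring{$\alpha<1$}{alpha less than 1}}
We begin with an inequality in the interior.

\begin{lem}\label{lem:interior}
Let $\alpha<1$. For every Lipschitz function $\eta\ge0$ with compact support in $\Omega$,
\[
\int_\Q\rho\,\one_{\{v_1>v_2\}}(F_1-F_2)\cdot\nabla\eta\le\int_\Q\eta R .
\]
\end{lem}

\begin{proof}
Let $b:=\ba(\nabla z)$. By \eqref{HR} and mollification,
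\begin{equation}\label{measure}
\bigg|\int_\Omega b\cdot\nabla\psi\bigg|\le c\,\|\psi\|_{L^\infty}
\end{equation}
for all bounded $\psi\in W^{1,p}(\Omega)$ that vanish outside the support of $\eta$. For $\eps\in(0,1)$ put $\omega:=\Phi'(\eps)$, $V:=\max\{v_1,\eps\}$, $W:=\max\{w_1,\omega\}$ and
\[
F^\eps:=\ba(\nabla W+V^{\beta-1}\nabla z)=\one_{\{v_1>\eps\}}F_1+\one_{\{v_1\le\eps\}}\eps^\alpha b .
\]
For $\gamma,\delta>0$ let $\varphi:=\eta H_\delta(W-w_2)$ and $h_\gamma:=H_\gamma(w_1-\omega)$. We test the equation for $v_1$ with $h_\gamma\varphi$ and the equation for $v_2$ with $-\varphi$. Since $\lambda_1h_\gamma=0$ and $g_2\ge f_2\ge0$, we have $g_1h_\gamma-g_2\le(f_1-f_2)_+$. As in Lemma~\ref{lem:double} we obtain
\begin{equation}\label{int1}
\int_\Q\rho\big[F_1\cdot\nabla(h_\gamma\varphi)-F_2\cdot\nabla\varphi\big]\le\int_\Q\eta\big[\tilde B_1\partial_t\rho+\tilde B_2\partial_s\rho+\rho\,(f_1-f_2)_+\big]
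\end{equation}
with
\[
\tilde B_1:=\int_{v_2}^{v_1}H_\gamma(\Phi'(\sigma)-\omega)H_\delta(\Phi'(\sigma)-w_2)\dd\sigma,\qquad\tilde B_2:=\int_{v_2}^{V}H_\delta(W-\Phi'(\sigma))\dd\sigma .
\]
We send $\gamma$, $\delta$ and $\eps$ to zero, in this order. The functions $\tilde B_i$ lie in $[0,v_1+1]$ and tend to $(v_1-v_2)_+$. So the right side of \eqref{int1} tends to $\int_\Q\eta R$.

To treat the left side, define
\[
G_\gamma:=\int_{w_1}^\infty(\beta\sigma)^{\alpha/\beta}H_\gamma'(\sigma-\omega)\dd\sigma .
\]
Then $\nabla G_\gamma=-v_1^\alpha\nabla h_\gamma$. Moreover $0\le G_\gamma\le2\eps^\alpha$ for small $\gamma$, and $G_\gamma\to\eps^\alpha\one_{\{v_1\le\eps\}}$ as $\gamma\downarrow0$. The monotonicity of $\ba$ gives $F_1\cdot\nabla w_1\ge\ba(v_1^{\beta-1}\nabla z)\cdot\nabla w_1=v_1^\alpha\,b\cdot\nabla w_1$. Therefore
\[
\varphi F_1\cdot\nabla h_\gamma\ge-\varphi\,b\cdot\nabla G_\gamma=G_\gamma b\cdot\nabla\varphi-b\cdot\nabla(G_\gamma\varphi).
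\]
We apply \eqref{measure} to $G_\gamma\varphi$. As $\gamma\downarrow0$, the lower limit of the left side of \eqref{int1} is then at least
\begin{equation}\label{int2}
\int_\Q\rho\,(F^\eps-F_2)\cdot\nabla\varphi-c\,\eps^\alpha,
\end{equation}
with $c$ independent of $\delta$ and $\eps$. On $\{0<W-w_2<\delta\}$, monotonicity and \eqref{concave} yield
\[
\tfrac1\delta(F^\eps-F_2)\cdot\nabla(W-w_2)\ge-c\,\omega^{\theta-1}|F^\eps-F_2||\nabla z| .
\]
The right side is integrable and does not depend on $\delta$, and the sets shrink to the empty set. Hence the lower limit of \eqref{int2} as $\delta\downarrow0$ is at least
\[
\int_\Q\rho\,\one_{\{V>v_2\}}(F^\eps-F_2)\cdot\nabla\eta-c\,\eps^\alpha .
\]
Finally, $F_2=0$ a.e.\ on $\{v_2=0\}$. It follows that $\one_{\{V>v_2\}}(F^\eps-F_2)\to\one_{\{v_1>v_2\}}(F_1-F_2)$ a.e.\ as $\eps\downarrow0$, and dominated convergence completes the proof.
\end{proof}

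It remains to show that the boundary contributes with the right sign.

\begin{lem}\label{lem:small}
If $\alpha<1$, then \eqref{goal} holds.
\end{lem}

\begin{proof}
Let $\chi:=\min\{1,(2-2d/r)_+\}$. This function vanishes outside $\Sigma_r$ and satisfies $|\nabla\chi|\le2/r$. Lemma~\ref{lem:interior} with $\eta=1-\chi^2$ gives
\[
-\int_\Q(1-\chi^2)R\le J_r:=\int_\Q\rho\,\one_{\{v_1>v_2\}}(F_1-F_2)\cdot\nabla\chi^2 .
\]
So it suffices to prove $\limsup_{r\downarrow0}J_r\le0$.

Fix $N\ge1$; the constants below do not depend on $N$ or $r$. Set
\[
\delta:=r^\beta,\qquad L:=N\delta,\qquad P(w):=\int_0^w\Big(1+\frac{\min\{\sigma,1\}}{L}\Big)\dd\sigma,\qquad\pi_i:=P'(w_i),
\]
where $r$ is so small that $L\le1$. We use \eqref{double} with this $P$ and with $\eta=\chi^2$. Its right side is $o(1)$ as $r\downarrow0$, because $0\le B_i\le v_1$. Let
\[
E:=\{0<P(w_1)-P(w_2)<\delta\}\cap\{\chi>0\}.
\]
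On $\{\chi>0\}\setminus E$ we have $\varphi=\one_{\{v_1>v_2\}}$ and $\nabla\varphi=0$ a.e. Consequently
\begin{equation}\label{Jr}
J_r\le o(1)+\int_E\rho\,I,\qquad I:=2\chi|\nabla\chi||F_1-F_2|-\chi^2(F_1-F_2)\cdot\nabla\varphi .
\end{equation}

The following pointwise estimates hold on $E$. From $\pi_2(w_1-w_2)<\delta$ we get $\pi_2\le\pi_1\le\pi_2+\delta/L\le2\pi_2$. Hence
\[
w_1-w_2\le\frac{2\delta}{\pi_1},\qquad\pi_1-\pi_2\le\frac{2\delta}{L\pi_1},\qquad v_1^{\beta-1}-v_2^{\beta-1}\le\frac{c\,\delta^\theta}{\pi_1}=\frac{c\,\delta}{r\pi_1}.
\]
The third bound follows from \eqref{concave} if $w_1\ge\delta$, and from $\pi_1\le2$ if $w_1<\delta$. Furthermore,
\[
\nabla\varphi=\frac{\pi_1}{\delta}\Big[\xi_1-\xi_2-(v_1^{\beta-1}-v_2^{\beta-1})\nabla z+\frac{\pi_1-\pi_2}{\pi_1}\nabla w_2\Big].
\]
Since $\nabla z$ is bounded and $\chi\le1$, we arrive at
\[
I\le\frac{\chi^2\pi_1}{\delta}\Big[h|F_1-F_2|-(F_1-F_2)\cdot(\xi_1-\xi_2)\Big],\qquad h:=\frac{c\,\delta}{\pi_1}\Big(\frac{D}{L\pi_1}+\frac1{r\chi}\Big).
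\]
Lemma~\ref{lem:alg}\,(ii) and $q\le2$ now give
\begin{equation}\label{Ibound}
I\le c\,\delta^{q-1}L^{-q}\,\pi_1^{1-2q}D^p+c\,\delta^{q-1}r^{-q}\,\pi_1^{1-q}D^{p-q}.
\end{equation}

For $\gamma>1$ and $i=1,2$ we have $\pi_1^{-\gamma}\le\pi_i^{-\gamma}\le L^\gamma(L+w_i)^{-\gamma}+L^\gamma$ on $E$. As $\Sigma_r\subset U_L$ and $L\le1$, Lemma~\ref{lem:level} yields
\begin{equation}\label{pi}
\int_E\pi_1^{-\gamma}D^p\le c(\gamma)L .
\end{equation}
With $\gamma=2q-1$, this bounds the integral of the first term in \eqref{Ibound} by $cN^{1-q}$.

For the second term, note that $\delta^{p-1}r^{-p}=r^{\alpha-1}$. If $p\le2$, its integral is thus at most $c\,r^{\alpha-1}|\Sigma_r|$. If $p>2$, H\"older's inequality and \eqref{pi} with $\gamma=\frac p{p-2}$ bound the integral by
\[
c\,\delta r^{-2}L^{1-\frac2p}|\Sigma_r|^{\frac2p}=c\,N^{1-\frac2p}\big(r^{\alpha-1}|\Sigma_r|\big)^{\frac2p}.
\]
In both cases it tends to zero with $r$, by \eqref{HR}. So \eqref{Jr} gives $\limsup_{r\downarrow0}J_r\le cN^{1-q}$, and we let $N\to\infty$.
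\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contr}]
By Lemmas~\ref{lem:large} and~\ref{lem:small}, \eqref{goal} holds. Choose $\rho(t,s)=\zeta(t)\rho_h(t-s)$, where $0\le\zeta\in C_0^\infty(0,T)$ and $\rho_h$ is a standard mollifier. Translations are continuous in $L^1$, so the limit $h\downarrow0$ gives
\[
-\iint_{\Omega_T}\zeta'\,(v_1-v_2)_+\le\iint_{\Omega_T}\zeta\,(f_1-f_2)_+,
\]
with all functions now evaluated at $(x,t)$. Since $v_1,v_2\in C([0,T];L^1(\Omega))$, the theorem follows.
\end{proof}

\section{The approximation scheme}

From now on $f\in L^{p'}(\Omega_T)$, $\Psi\ge0$, and \eqref{HA} or \eqref{HB} holds. Fix numbers $\eps_k\in[0,1]$ with $\eps_k\to0$. For Theorem~\ref{thm:main} one can take $\eps_k=0$; the additional freedom is needed for Theorem~\ref{thm:example}. For $k\in\N$ let $T_k(s):=\min\{k,\max\{s,\frac1k\}\}$ and
\[
A_k(s,X):=\ba\big(T_k(s)^{\beta-1}X+\min\{s_+,k\}^{\beta-1}\nabla z\big),\qquad\Lambda_k(s):=f_-\big(1-H_{1/k}(s)\big).
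\]
The field $A_k$ is monotone in $X$. By Lemma~\ref{lem:alg}\,(i) there are constants $c_k$, independent of $s$, with
\begin{equation}\label{Ak}
|A_k(s,X)|^{p'}\le c_k\big(|X|^p+|\nabla z|^p\big),\qquad A_k(s,X)\cdot X\ge\tfrac1{c_k}|X|^p-c_k|\nabla z|^p .
\end{equation}

\subsection{Solvability of the approximating problems}

\begin{lem}\label{lem:approx}
For each $k$ there is $v_k\in C([0,T];L^2(\Omega))$ such that $v_k-\eps_k\in L^p(0,T;W^{1,p}_0(\Omega))$, $v_k(0)=\Psi$, and
\begin{equation}\label{approx}
\partial_tv_k-\nabla\cdot A_k(v_k,\nabla v_k)=f+\Lambda_k(v_k)\qquad\text{in }\mathcal D'(\Omega_T).
\end{equation}
\end{lem}

\begin{proof}
Given $\tilde v\in L^p(\Omega_T)$, let $y$ be the solution of
\[
\partial_ty-\nabla\cdot A_k(\tilde v,\nabla y)=f+\Lambda_k(\tilde v),\qquad y(0)=\Psi-\eps_k,
\]
provided by Lemma~\ref{lem:Lions}. Put $\mathcal S\tilde v:=y+\eps_k$. Testing with $y$ and using \eqref{Ak}, we bound $y$ in $L^p(0,T;W^{1,p}_0(\Omega))$ independently of $\tilde v$. By Lemma~\ref{lem:Simon}, the range of $\mathcal S$ is relatively compact in $L^p(\Omega_T)$.

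Suppose that $\tilde v_j\to\tilde v$ in $L^p(\Omega_T)$, and let $y_j$ be the corresponding solutions. We test the difference of the equations with $y_j-y$. By monotonicity,
\[
\sup_t\|y_j(t)-y(t)\|^2_{L^2}\le c\,\|A_k(\tilde v_j,\nabla y)-A_k(\tilde v,\nabla y)\|_{L^{p'}}+c\,\|\Lambda_k(\tilde v_j)-\Lambda_k(\tilde v)\|_{L^{p'}} .
\]
The right side tends to zero by dominated convergence. Together with compactness, this shows that $\mathcal S$ is continuous on $L^p(\Omega_T)$. Schauder's theorem provides a fixed point $v_k$.
\end{proof}

\subsection{Properties of the approximating solutions}
Define $\Phi_k\ge0$ by $\Phi_k''=T_k^{\beta-1}$ and $\Phi_k(\eps_k)=\Phi_k'(\eps_k)=0$. Then $\Phi_k\to\Phi$ and $\Phi_k'\to\Phi'$ locally uniformly on $[0,\infty)$. For $s\ge0$ we also have
\begin{equation}\label{Phik}
\Phi_k(s)\le c\,(1+s^{\beta+1}),\qquad\min\{s,k\}^\beta\le1+\beta|\Phi_k'(s)| .
\end{equation}
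We set
\[
w_k:=\Phi_k'(v_k),\quad Z_k:=\min\{(v_k)_+,k\}^{\beta-1}\nabla z,\quad\xi_k:=\nabla w_k+Z_k,\quad\lambda_k:=\Lambda_k(v_k).
\]
Thus $w_k\in L^p(0,T;W^{1,p}_0(\Omega))$, and the flux in \eqref{approx} is $F_k:=\ba(\xi_k)$.

\begin{lem}\label{lem:bounds}
We have $v_k\ge0$. Under \eqref{HB}, the sequence $(v_k)$ is bounded in $L^\infty(\Omega_T)$.
\end{lem}

\begin{proof}
On $\{v_k<0\}$ we have $f+\lambda_k=f_+\ge0$ and $F_k\cdot\nabla v_k\ge0$. Testing with $-H_1(-v_k)$ therefore shows that $\int_\Omega\int_0^{-v_k(t)}H_1(\sigma)\dd\sigma\dd x$ is nonincreasing in $t$. It vanishes at $t=0$, and so $v_k\ge0$.

Now assume \eqref{HB}. Let $M:=1+\|\Psi\|_{L^\infty}+\|z\|_{L^\infty}$ and $y:=v_k+z-M-t\|f_+\|_{L^\infty}$. Then
\[
\partial_ty-\nabla\cdot F_k=f+\lambda_k-\|f_+\|_{L^\infty}\le0,\qquad y(0)\le0 .
\]
Since $0\le y_+\le(v_k-1)_+$, the function $y_+$ has zero boundary values. On $\{y>0\}$ we have $v_k>1$, so that $F_k=T_k(v_k)^\alpha\ba(\nabla y)$ there. Testing with $H_1(y)$ gives $y\le0$ in the same way as before.
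\end{proof}

\begin{lem}\label{lem:energy}
For every $\tau\in[0,T]$,
\begin{equation}\label{energy}
\int_\Omega\Phi_k(v_k(\tau))+\iint_{\Omega_\tau}F_k\cdot\nabla w_k=\int_\Omega\Phi_k(\Psi)+\iint_{\Omega_\tau}(f+\lambda_k)w_k .
\end{equation}
Moreover, with $c$ independent of $k$,
\[
\sup_{\tau\in[0,T]}\int_\Omega\Phi_k(v_k(\tau))+\iint_{\Omega_T}\big(|\nabla w_k|+|\xi_k|\big)^p\le c .
\]
\end{lem}

\begin{proof}
Testing with $w_k$ gives \eqref{energy}. We use Lemma~\ref{lem:alg}\,(i), \eqref{Phik} and $|f+\lambda_k|\le|f|$. The quantity to be estimated is then at most
\[
c+c\,\|f\|_{L^{p'}}\|w_k\|_{L^p}+c\iint_{\Omega_T}|Z_k|^p .
\]
Under \eqref{HB} we have $|Z_k|\le c|\nabla z|$ by Lemma~\ref{lem:bounds}. Under \eqref{HA}, H\"older's inequality and \eqref{Phik} give
\begin{equation}\label{Zk}
\iint_E|Z_k|^p\le c\,\big(1+\|w_k\|_{L^p}\big)^{\theta p}\bigg[\iint_E|\nabla z|^{\beta p}\bigg]^{\frac1\beta}
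\end{equation}
for all measurable $E\subset\Omega_T$. Since $\theta<1$, the terms containing $w_k$ can be absorbed by the inequalities of Poincar\'e and Young.
\end{proof}

\section{Proof of the main results}

\subsection{Existence and uniqueness}
Strong convergence is obtained by cutting off the degenerate level, a device familiar from renormalized solutions \cite{BlMu}.

\begin{lem}\label{lem:strong}
The sequence $(v_k)$ is relatively compact in $L^1(\Omega_T)$.
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$ and let $S(s):=\int_0^sH_\delta(\sigma-\delta)\dd\sigma$. Consider $k$ so large that $\eps_k\le\delta$. On $\{v_k>\delta\}$ we have $|\nabla v_k|\le\delta^{1-\beta}|\nabla w_k|$. Hence $(S(v_k))$ is bounded in $L^p(0,T;W^{1,p}_0(\Omega))$. Testing with $\eta S'(v_k)$ for $0\le\eta\in C_0^\infty(\Omega)$ shows that
\[
\partial_tS(v_k)=\nabla\cdot\big(S'(v_k)F_k\big)+S'(v_k)(f+\lambda_k)-S''(v_k)F_k\cdot\nabla v_k .
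\]
By Lemmas~\ref{lem:energy} and~\ref{lem:Simon}, $(S(v_k))$ is relatively compact in $L^1(\Omega_T)$. Since $|v_k-S(v_k)|\le2\delta$ and $\delta$ is arbitrary, $(v_k)$ is totally bounded in $L^1(\Omega_T)$.
\end{proof}

\begin{lem}\label{lem:limit}
Every accumulation point $v$ of $(v_k)$ in $L^1(\Omega_T)$ is a weak solution of \eqref{CD} with the properties listed in Theorem~\ref{thm:main}\,(i).
\end{lem}

\begin{proof}
We pass to a subsequence such that $v_k\to v$ in $L^1(\Omega_T)$ and a.e., and $v_k(\tau)\to v(\tau)$ in $L^1(\Omega)$ for a.e.\ $\tau$. Then $w_k\to w:=\Phi'(v)$ a.e. By Lemma~\ref{lem:energy} and Fatou's lemma, $v\in L^\infty(0,T;L^{\beta+1}(\Omega))$. Under \eqref{HB}, $v$ is bounded. We may further assume that
\[
w_k\rightharpoonup w\ \text{ in }L^p(0,T;W_0^{1,p}(\Omega)),\qquad F_k\rightharpoonup\bar F\ \text{ and }\ \lambda_k\rightharpoonup\lambda\ \text{ in }L^{p'} .
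\]
The functions $|Z_k|^p$ are equi-integrable, by \eqref{Zk} or by Lemma~\ref{lem:bounds}. Hence $Z_k\to v^{\beta-1}\nabla z$ strongly in $L^p$, and $\xi_k\rightharpoonup\xi:=\nabla w+v^{\beta-1}\nabla z$. We have $0\le\lambda_k\le f_-\one_{\{v_k<1/k\}}$. It follows that $0\le\lambda\le f_-\one_{\{v=0\}}$ and that $\lambda_kw_k\to0$ in $L^1(\Omega_T)$.

In the limit, $\partial_tv-\nabla\cdot\bar F=f+\lambda$. For $\eta\in C_0^\infty(\Omega)$ and a.e.\ $\tau$ we also get
\[
\int_\Omega(v(\tau)-\Psi)\eta=\iint_{\Omega_\tau}\big[(f+\lambda)\eta-\bar F\cdot\nabla\eta\big].
\]
Lemma~\ref{lem:cont} gives $v\in C([0,T];L^{\beta+1}(\Omega))$, and the last identity then gives $v(0)=\Psi$.

It remains to show $\bar F=\ba(\xi)$, which we do by Minty's argument. Testing the limit equation with $w$ yields
\[
\int_\Omega\Phi(v(\tau))+\iint_{\Omega_\tau}\bar F\cdot\nabla w=\int_\Omega\Phi(\Psi)+\iint_{\Omega_\tau}fw .
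\]
The right side is the limit of the right side of \eqref{energy}. Apply Fatou's lemma to the first term of \eqref{energy}, and use the strong convergence of $Z_k$. For a.e.\ $\tau$ this gives
\[
\limsup_{k\to\infty}\iint_{\Omega_\tau}F_k\cdot\xi_k\le\iint_{\Omega_\tau}\bar F\cdot\xi .
\]
Since $\ba$ is monotone, we deduce $\iint_{\Omega_\tau}(\bar F-\ba(X))\cdot(\xi-X)\ge0$ for every $X\in L^p(\Omega_\tau;\R^n)$. Take $X=\xi-hY$ with arbitrary $Y\in L^p$, divide by $h$, and let $h\downarrow0$. We find $\bar F=\ba(\xi)$ in $\Omega_\tau$, and hence in $\Omega_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemmas~\ref{lem:approx}, \ref{lem:strong} and~\ref{lem:limit}. For (ii) and (iii), apply Theorem~\ref{thm:contr} to two solutions with the same data, in both orders.
\end{proof}

\subsection{Failure of uniqueness for \texorpdfstring{$\alpha<1$}{alpha less than 1}}
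Let $0<\kappa<1-\alpha$, and define $\ell\in(0,\frac12)$ by $2^n\ell^{n-\kappa}=1$. Consider the Cantor set
\[
C:=\Big\{(1-\ell)\sum_{i=1}^\infty\ell^{i-1}\varsigma_i:\ \varsigma_i\in\{-1,1\}\Big\}\subset[-1,1],
\]
and put
\[
K:=C^n,\qquad\Omega:=(-2,2)^n\setminus K,\qquad r_o:=\tfrac12(1-2\ell),\qquad Q_o:=(-r_o,r_o)^n .
\]
Every point of $\Omega$ has a coordinate outside $C$. Since $n\ge2$, it can be joined to $(-2,2)^n\setminus[-1,1]^n$ by a segment in $\Omega$, so $\Omega$ is connected. For each $j$, the set $K$ is covered by $2^{nj}$ cubes of side $2\ell^j$, and $2^{nj}\ell^{nj}=\ell^{j\kappa}$. Hence $|\Sigma_r|\le cr^\kappa$. Note also that $d\ge r_o$ on $Q_o$.

The next lemma says that a function with zero boundary values must spend a definite amount of weighted energy in order to rise above $\frac12(\eps+d)$. Its proof averages over a pencil of curves, in the manner of Semmes \cite{Se}.

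\begin{lem}\label{lem:cross}
There is $c=c(n,p,\kappa)$ such that for all $\eps\in(0,1]$ and $Y\in W^{1,p}_0(\Omega)$,
\[
\big|Q_o\cap\{2Y>\eps+d\}\big|\le c\int_{\{2Y\le\eps+d\}}(\eps+d)^{-\kappa}|\nabla Y|^p\dd x .
\]
\end{lem}

\begin{proof}
Along sequences converging in $W^{1,p}$ and a.e., the left side is lower semicontinuous and the right side is upper semicontinuous. We may therefore assume $Y\in C_0^\infty(\Omega)$.

\emph{A random curve.} Choose $x_0\in Q_o$ and $\varsigma_1,\varsigma_2,\ldots\in\{-1,1\}^n$ independently and uniformly. For $j\ge0$ set
\[
m_j:=(1-\ell)\sum_{i=1}^j\ell^{i-1}\varsigma_i,\qquad K_j:=m_j+\ell^j[-1,1]^n,\qquad x_j:=m_j+\ell^jx_0 .
\]
The cubes $K_j$ are nested and their corners belong to $K$. Each coordinate of $m_j$ is the midpoint of a gap of $C$ of length $4r_o\ell^j$. So each coordinate of $x_j$ has distance at least $r_o\ell^j$ from $C$.

Let $\Gamma_j\subset K_j$ be the polygon from $x_j$ to $x_{j+1}$ which changes the $n$ coordinates one after another. Its length is at most $2n\ell^j$. As $n\ge2$, each of its points shares a coordinate with $x_j$ or with $x_{j+1}$. Thus
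\[
\Gamma_j\subset S_j:=\{x\in\Omega:\ r_o\ell^{j+1}\le d(x)\le\sqrt n\,\ell^j\}.
\]
Together the $\Gamma_j$ form a curve $\Gamma$ running from $x_0$ to a point of $K$. The part of $\Gamma$ after any of its points $x$ has length at most $c\,d(x)$, and $d\le c\,d(x)$ on that part.

\emph{Averaging.} Let $G\ge0$ be a Borel function, and fix the signs $\varsigma_i$ for a moment. On each segment of $\Gamma_j$, the $n-1$ constant coordinates are independent and uniformly distributed on intervals of length at least $2r_o\ell^{j+1}$. Hence the mean of $\int_{\Gamma_j}G\dd s$ with respect to $x_0$ is at most $c\,\ell^{-j(n-1)}\int_{K_j\cap S_j}G\dd x$.

A given point lies in $K_j$ with probability at most $2^{-nj}=\ell^{j(n-\kappa)}$. Since the sets $S_j$ have bounded overlap, the full expectation satisfies
\begin{equation}\label{pencil}
\mathbb E\int_\Gamma G\dd s\le c\sum_{j=0}^\infty\ell^{j(1-\kappa)}\int_{S_j}G\dd x\le c\int_\Omega G\,d^{1-\kappa}\dd x .
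\end{equation}

\emph{The cost of a crossing.} Take $G:=\one_{\{2Y\le\eps+d\}}(\eps+d)^{-1}|\nabla Y|^p$, and suppose that $2Y(x_0)>\eps+d(x_0)$. Since $Y$ vanishes near $K$, there is a last point $x_*$ on $\Gamma$ at which $2Y=\eps+d$. Let $\Gamma_*$ be the part of $\Gamma$ after $x_*$, and put $h:=\eps+d(x_*)$. On $\Gamma_*$ we have $2Y\le\eps+d\le ch$, and the length of $\Gamma_*$ is at most $ch$. By H\"older's inequality,
\[
\frac h2\le\int_{\Gamma_*}|\nabla Y|\dd s\le(ch)^{\frac1{p'}}\bigg[ch\int_\Gamma G\dd s\bigg]^{\frac1p}.
\]
Thus $\int_\Gamma G\dd s\ge1/c$ whenever $2Y(x_0)>\eps+d(x_0)$. The lemma now follows from \eqref{pencil} and $d^{1-\kappa}\le(\eps+d)^{1-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\Omega$ be as above, and let $z=-d$, $f=0$, $\Psi=0$. Then \eqref{BDV} and \eqref{HB} hold. Since $|\nabla d|=1$ a.e., we have $\nabla\cdot\ba(\nabla z)=-\Delta d$. This is a Radon measure in $\Omega$, because $d$ is locally semiconcave there.

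We run the approximation scheme with the boundary values $\eps=\eps_k:=k^{-\alpha}$. As $\alpha<1$, for large $k$ we have $\eps\ge2/k$ and $\eps+d\le k$. By Lemmas~\ref{lem:strong} and~\ref{lem:limit}, a subsequence of $(v_k)$ converges in $L^1(\Omega_T)$ to a bounded weak solution $v$ with $\lambda=0$. We show that $v$ has positive mass at all small positive times.

Put $\nu:=1-\alpha-\kappa\in(0,1)$ and
\[
Y:=(\eps+d-v_k)_+\in L^p(0,T;W^{1,p}_0(\Omega)),\qquad\varphi:=\eps^\nu-(\eps+Y)^\nu .
\]
Since $v_k\ge0$, we have $0\le Y\le\eps+d$. The function $\varphi$ is of the form $\Theta(x,v_k)$, with $\Theta$ nondecreasing in the second variable and bounded uniformly in $k$. Testing with $\varphi$ gives
\begin{equation}\label{ex1}
-\nu\iint_{\Omega_\tau}(\eps+Y)^{\nu-1}F_k\cdot\nabla Y\le c\,M_k(\tau),\qquad M_k(\tau):=\int_\Omega v_k(\tau)\dd x .
\end{equation}

On $\{Y>0\}$ we have $\nabla v_k+\nabla z=-\nabla Y$ and $v_k<k$. Where in addition $v_k\ge1/k$, this gives
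\[
-F_k\cdot\nabla Y=v_k^\alpha|\nabla Y|^p .
\]
Where $v_k<1/k$, we have $F_k=k^{-\alpha}\ba(-\nabla Y+Z)$ with $Z=((kv_k)^{\beta-1}-1)\nabla z$. As $|Z|\le1$, Lemma~\ref{lem:alg}\,(i) shows that there
\[
-(\eps+Y)^{\nu-1}F_k\cdot\nabla Y\ge-c\,\eps^{\nu-1}k^{-\alpha}=-c\,\eps^\nu .
\]
On $\{2Y\le\eps+d\}$ we have $v_k\ge\frac12(\eps+d)\ge1/k$, and therefore
\[
(\eps+Y)^{\nu-1}v_k^\alpha\ge\tfrac1c(\eps+d)^{\nu-1+\alpha}=\tfrac1c(\eps+d)^{-\kappa}.
\]
Inserting these estimates into \eqref{ex1} and applying Lemma~\ref{lem:cross} on a.e.\ time slice, we obtain
\[
\int_0^\tau\big|Q_o\cap\{2v_k(t)<\eps+d\}\big|\dd t\le c\,M_k(\tau)+c\,\eps^\nu .
\]
Since $d\ge r_o$ on $Q_o$, Chebyshev's inequality bounds the integrand from below by $|Q_o|-2M_k(t)/r_o$.

Now let $k\to\infty$ and write $M(\tau):=\int_\Omega v(\tau)\dd x$. We get
\[
|Q_o|\,\tau\le c\,M(\tau)+c\int_0^\tau M(t)\dd t
\]
for a.e.\ $\tau$, and by continuity for all $\tau\in[0,T]$. As $M$ is continuous and $M(0)=0$, the last integral is $o(\tau)$. Hence $M(\tau)\ge\tau/c$ for all small $\tau>0$.

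Finally, for $t_o\in[0,T)$ the function $(x,t)\mapsto v(x,(t-t_o)_+)$ is a bounded weak solution with the same data and with $\lambda=0$. Its mass is zero up to time $t_o$ and positive immediately afterwards. These solutions are therefore pairwise distinct.
\end{proof}

\end{document}
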